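# A short proof that one backreference can be matched in $O(n^2m)$ time and linear space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nogami and Terauchi showed that an expression $e_0(e)_1e_1\backslash 1\,e_2$ of length $m$ can be matched against a string of length $n$ in $O(n^2m^2)$ time and $O(n+m^2)$ space. They also gave a finer bound in terms of the right-maximal repeats of the string. We give a short proof of the whole theorem, using only the textbook simulation of a nondeterministic automaton. The proof also improves the bounds to $O(n^2m)$ time and $O(n+m)$ space.

## 1. Introduction

Let $e_0,e,e_1,e_2$ be ordinary regular expressions of lengths $m_0,m_e,m_1,m_2$, and let $m$ be the sum of these lengths. A string $w$ of length $n\ge1$ *matches* $e_0(e)_1e_1\backslash 1\,e_2$ if

$$
w=w_0\,u\,w_1\,u\,w_2
\quad\text{with}\quad
w_0\in L(e_0),\ \ u\in L(e),\ \ w_1\in L(e_1),\ \ w_2\in L(e_2).
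\tag{1}
$$

Let $\#$ be a new letter. A *right-maximal repeat* of $w$ is a nonempty string with two occurrences in $w\#$ that are followed by different letters. Let $\mu$ be the number of such strings. It is well known that $\mu\le n-1$; see also Lemma 2.

### Previous results

Nogami and Terauchi [1, Theorem 5] decide (1) in $O(n^2m^2)$ time and $O(n+m^2)$ space. More precisely, they use time

$$
O\bigl(n^2+n(m_0+m_2)+(\mu+1)\,n\,(m_e+m_1^2)\bigr)
\tag{2}
$$

and space $O(n+\max\{m_0,m_e,m_2,m_1^2\})$. They write $\mu$ in place of $\mu+1$. The two differ asymptotically only when $\mu=0$, where one must still read $e$ and $e_1$ and test $u=\varepsilon$, as their algorithm does.

The known bounds for one backreference are as follows.

| Source | Time | Space | Main tools |
|---|---|---|---|
| Nogami, Terauchi [1] | $O(n^2m^2)$ and (2) | $O(n+m^2)$ | suffix array, one simulation per state, analysis of overlaps |
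| Uezato [2] (bounds as quoted in [3]) | $O(n^2m^2)$ | $O(n^2m^2)$ | range-query data structure |
| Bille, Gørtz, Jessen [3] | $O(n^2m+n^2\log n)$ | $O(nm)$ | suffix tree, interval tree of state sets, amortization |
| **This paper** | $O(n^2m)$ and (2) | $O(n+m)$ | forward and backward simulation |

The algorithms of [2] and [3] also handle several references, which we do not treat, but their space bounds do not recover that of [1]. In another direction, Kumabe and Uezato [4] obtain time $2^{O(m^2)}\,n\log^2n$.

### What is new

**Theorem.** *There is a deterministic algorithm that decides (1) in $O(n+m)$ space, and whose running time is bounded both by $O(n^2m)$ and by (2).*

This implies every bound in [1, Theorem 5]. For one backreference, it also removes the $n^2\log n$ term of [3] and reduces the space to linear.

The algorithms of [1] and [3] enumerate candidates for the repeated *string* $u$. We enumerate only the *position* at which its second copy starts, and cut $w$ there. This has two consequences.

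- The two copies lie on opposite sides of the cut, so there are no overlaps to analyse.
- All candidates for $w_1$ end at the cut, so one backward simulation of $e_1$ serves them all.

Section 3 handles one cut, and Section 4 tries all cuts. Section 5 obtains (2) by a counting argument. The algorithm never enumerates right-maximal repeats.

**Credit.** The idea of reading the beginning of $w_1$ off the text that follows the second copy of $u$, while repeatedly adding the start state to the simulation, is from [1]. Our sets $F_t$ are essentially those computed by their Algorithm 3. Intersecting forward and backward state sets is standard and is also used in [3]. Keeping only every $h$-th row of a table is the usual checkpointing technique. We use no result from [1–4].

## 2. Conventions

Strings are indexed from $0$, and $x[i:j]=x[i]\cdots x[j-1]$. An omitted bound means the beginning or end of the string. We work on the usual word RAM and store sets as Boolean arrays. Regular expressions have the standard syntax, as in [1]: letters, $\varepsilon$, $\emptyset$, union, concatenation and star.

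We need only Thompson's construction [5]. In $O(h)$ time it turns an expression of length $h$ into an equivalent automaton with $O(h)$ states and transitions, a start state $s$ and a final state $f$. Each transition is labelled by a letter or by $\varepsilon$.

Write $p\xrightarrow{v}q$ if some path from $p$ to $q$ spells $v$. If $X$ is a set of states and $c$ is a letter or $\varepsilon$, graph search computes

$$
\mathrm{post}(X,c)=\{q: p\xrightarrow{c}q\text{ for some }p\in X\},
\qquad
\mathrm{pre}(X,c)=\{p: p\xrightarrow{c}q\text{ for some }q\in X\}
$$

in $O(h)$ time and space. Iterating one of these operations finds all prefixes, or all suffixes, of a string $x$ that match the expression. This takes $O((|x|+1)h)$ time and $O(|x|+h)$ space.

## 3. One cut

In the following lemma, $x$ and $y$ will be the parts of $w$ to the left and right of the cut.

**Lemma 1.** *Suppose we are given strings $x,y$, sets $I\subseteq\{0,\dots,|x|\}$ and $C\subseteq\{0,\dots,|y|\}$, and, for each $i\in I$, the length $z_i$ of the longest common prefix of $x[i:]$ and $y$. Call a pair $(i,\ell)$ a solution if*

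$$
i\in I,\qquad \ell\in C,\qquad \ell\le z_i,\qquad x[i+\ell:]\in L(e_1).
$$

*One can decide whether a solution exists in $O((|x|+|y|+1)\,m_1)$ time and $O(|x|+|y|+m_1)$ space.*

**Proof.** In the automaton for $e_1$, define for $0\le t\le|y|$ and $0\le k\le|x|$

$$
F_t=\{q:\ s\xrightarrow{y[\ell:t]}q\ \text{ for some }\ell\in C,\ \ell\le t\},
\qquad
B_k=\{q:\ q\xrightarrow{x[k:]}f\}.
$$

For $i\in I$ and $0\le t\le z_i$, we have

$$
F_t\cap B_{i+t}\ne\emptyset
\iff
\text{there is a solution }(i,\ell)\text{ with }\ell\le t.
\tag{3}
$$

Indeed, $t\le z_i$ gives $x[i+\ell:]=y[\ell:t]\,x[i+t:]$ for every $\ell\le t$. This string is accepted exactly when $s\xrightarrow{y[\ell:t]}q\xrightarrow{x[i+t:]}f$ for some state $q$, which proves (3).

Taking $t=z_i$ in (3) would settle each $i$ with one intersection. To avoid storing every $F_t$, we round $z_i$ down to $t_i=m_1\lfloor z_i/m_1\rfloor$ and test the remaining lengths directly.

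1. Put each $i\in I$ into a list numbered $i+t_i$. Note that $i+t_i\le i+z_i\le|x|$.
2. Compute $F_0,F_1,\dots,F_{|y|}$ in order. The set $F_t$ is $\mathrm{post}(F_{t-1},y[t-1])$, or $\emptyset$ if $t=0$, with $\mathrm{post}(\{s\},\varepsilon)$ added when $t\in C$. Save $F_t$ only if $m_1$ divides $t$.
3. Compute $B_{|x|}=\mathrm{pre}(\{f\},\varepsilon)$, and then $B_k=\mathrm{pre}(B_{k+1},x[k])$ for $k=|x|-1,\dots,0$, keeping only the current set. On obtaining each $B_k$, record a bit $G[k]$ that is true iff $s\in B_k$. Then, for each $i$ in list $k$, answer *yes* if
$$
F_{t_i}\cap B_k\neq\emptyset,
\qquad\text{or}\qquad
G[i+\ell]\text{ is true for some }\ell\in C\text{ with }t_i<\ell\le z_i .
$$
4. If no test succeeds, answer *no*.

*Correctness.* By (3), the first test succeeds exactly when there is a solution $(i,\ell)$ with $\ell\le t_i$. The bit $G[i+\ell]$ says whether $x[i+\ell:]\in L(e_1)$, so the second test succeeds exactly when there is one with $\ell>t_i$. The bits it reads have already been recorded, because $i+\ell>i+t_i=k$.

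*Time.* Each $F_t$ and each $B_k$ costs $O(m_1)$. Each $i\in I$ also costs $O(m_1)$, for one intersection and fewer than $m_1$ values of $\ell$.

*Space.* We save $\lfloor |y|/m_1\rfloor+1$ sets of size $O(m_1)$, which is $O(|y|+m_1)$ in total. The lists and $G$ take $O(|x|+1)$ space. ∎

## 4. All cuts: $O(n^2m)$ time and $O(n+m)$ space

First find the prefixes of $w$ in $L(e_0)$ and the suffixes of $w$ in $L(e_2)$. This takes $O(n(m_0+m_2))$ time.

For $0\le i\le j\le n$, let $\lambda(i,j)$ be the length of the longest common prefix of $w[i:]$ and $w[j:]$. Then

$$
\lambda(i,j)=
\begin{cases}
1+\lambda(i+1,j+1)&\text{if }j<n\text{ and }w[i]=w[j],\\
0&\text{otherwise.}
\end{cases}
\tag{4}
$$

For $j=n,n-1,\dots,0$, compute the row $\lambda(\cdot,j)$ by (4) in $O(n)$ time and discard the previous row. Then apply Lemma 1 to

$$
\begin{gathered}
x=w[:j],\qquad y=w[j:],\qquad z_i=\min\{j-i,\ \lambda(i,j)\},\\
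I=\{i\le j:\ w[:i]\in L(e_0)\},\\
C=\{\ell\le|y|:\ y[:\ell]\in L(e)\ \text{ and }\ w[j+\ell:]\in L(e_2)\}.
\end{gathered}
$$

Computing $C$ takes one simulation of $e$ on $y$. Accept if some $j$ has a solution.

The condition $\ell\le z_i$ says precisely that $i+\ell\le j$ and $w[i:i+\ell]=w[j:j+\ell]$. The other three conditions on a solution express the four memberships in (1). So the solutions $(i,\ell)$ for $j$ are exactly the factorizations (1) in which $|u|=\ell$ and the copies of $u$ start at $i$ and $j$. This includes the case $u=\varepsilon$. Hence the algorithm is correct.

Each of the $n+1$ cuts costs $O(n(m_e+m_1))$ time, and all cuts reuse the same $O(n+m)$ space. The total time is $O(n^2m)$.

## 5. The finer bound

To obtain (2), we ignore the parts of $x$ and $y$ that are too far from the cut to matter. Let $\Gamma$ be the set of letters that occur in $e_1$, so that $|\Gamma|\le m_1$ and $L(e_1)\subseteq\Gamma^*$. Put

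$$
a=\max_{i<j}\lambda(i,j),
\qquad
b=\text{the length of a longest substring of }w\text{ that lies in }\Gamma^*.
$$

**Lemma 2.** *We have $a\le\mu\le n-1$ and $b\le(\mu+1)\,m_1$.*

**Proof.** Choose $i<j$ with $\lambda(i,j)=a$. The equal strings $w[i:i+a]$ and $w[j:j+a]$ are followed in $w\#$ by different letters. So each of their $a$ nonempty suffixes is a right-maximal repeat, and $a\le\mu$.

Next let $vc$ be any substring of $w\#$ whose last letter $c$ does not occur in $v$. Consider the rooted tree whose nodes are the distinct substrings of $vc$. Its root is $\varepsilon$, and the parent of any other node is obtained by deleting the last letter. Its leaves are the $|v|+1$ nonempty suffixes of $vc$. Counting edges gives

$$
|v|=\sum_{\alpha\text{ not a leaf}}\bigl(\text{number of children of }\alpha\ -\ 1\bigr).
\tag{5}
$$

A node with at least two children is either the root or a right-maximal repeat of $w$. So at most $\mu+1$ terms of (5) are nonzero.

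Take $v$ to be a longest substring of $w$ in $\Gamma^*$, and $c$ the letter following an occurrence of $v$ in $w\#$. Then $c\notin\Gamma$ by maximality. Each node has at most $|\Gamma|+1$ children, so (5) gives $b\le(\mu+1)|\Gamma|\le(\mu+1)m_1$.

Finally take $vc=w\#$. Now the root and every right-maximal repeat have at least two children, so (5) gives $n\ge\mu+1$. ∎

**Proof of the Theorem.** Compute $a$ by one preliminary pass through (4), and compute $b$ by looking up each letter of $w$ in $e_1$. This takes $O(n^2+nm_1)$ time and $O(n+m)$ space.

Every solution $(i,\ell)$ for a cut $j$ satisfies $\ell\le z_i\le a$. It also satisfies $j-(i+\ell)\le b$, because $w[i+\ell:j]\in\Gamma^*$. Hence $i\ge j-a-b$.

We may therefore run the algorithm of Section 4 with

$$
x=w[\max\{0,j-a-b\}:j],
\qquad
y=w[j:\min\{n,j+a\}],
$$

restricting $I$ and $C$ to these ranges and renumbering the positions of $x$. The values $z_i$ are unchanged, since they are at most $a$. The solutions are therefore unchanged as well.

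Apart from the $O(n)$ time for the row $\lambda(\cdot,j)$, a cut now costs

$$
O\bigl((a+1)\,m_e+(a+b+1)\,m_1\bigr).
$$

Since $a,b\le n$, this is $O(nm)$. By Lemma 2, it is also $O((\mu+1)(m_e+m_1^2))$. Summing over the $n+1$ cuts and adding the preprocessing gives both $O(n^2m)$ and (2). The space remains $O(n+m)$. ∎

## 6. Remarks

**Finding a match.** The algorithm can output a factorization (1) within the same bounds. When a test in Lemma 1 succeeds for some $i$, finish computing $G$ and scan for an $\ell\in C$ with $\ell\le z_i$ and $G[i+\ell]$ true.

**Other input formats.** Sections 3 and 4 use only the automata and equality tests on letters. The bounds of $O(n^2m)$ time and $O(n+m)$ space therefore also hold when the four languages are given by automata of total size $m$, even with transitions labelled by character classes testable in constant time. Section 5 also uses $|\Gamma|\le m_1$, which holds for the standard expressions considered in [1].
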